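# Mapping analytic surgery to homology by Bott periodicity and Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza, Schick and Zenobi mapped the Higson–Roe analytic surgery sequence to the localized/delocalized sequence in noncommutative de Rham homology. We give a short proof that works directly with the Higson–Roe algebra. Operators of small propagation do not form an algebra, but after suspension by a Euclidean space they can be replaced by one. This maps the surgery sequence to the sequence of a mapping cone whose cycles are finite matrices of functions on a half-space. The theorem is then Stokes' formula. The proof applies to compact metric spaces, and for manifolds it produces the original maps.

## 1. The theorem

### The two sequences

Let a countable group $\Gamma$ act freely, properly, cocompactly and isometrically on a proper metric space $\tilde X$, and put $X=\tilde X/\Gamma$. A *module* is a separable Hilbert space $\tilde{\mathcal H}$ with a nondegenerate representation of $C_0(\tilde X)$ and a compatible unitary representation $U$ of $\Gamma$.

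Let $D=D^*(\tilde X)^\Gamma$ be the norm closure of the invariant finite-propagation operators $T$ such that $[T,\phi]$ is compact for all $\phi\in C_0(\tilde X)$. Requiring $T\phi$ and $\phi T$ to be compact defines the ideal $J=C^*(\tilde X)^\Gamma$. Put $Q=D/J$. For a very ample module,
$$K_n(J)=K_n(C^*_r\Gamma),\qquad K_{n+1}(D)=\mathrm S^\Gamma_n(\tilde X),\qquad K_{n+1}(Q)=K_n(X),$$
and the K-theory sequence of $0\to J\to D\to Q\to0$ is the analytic surgery sequence [HR].

Let $\mathcal A$ be a Fréchet algebra with $\mathbb C\Gamma\subset\mathcal A\subset C^*_r\Gamma$, continuously included and closed under holomorphic functional calculus. Let $(\Omega,d)$ be its universal differential graded algebra (DGA), with $\Omega^k=\mathcal A\hat\otimes(\mathcal A/\mathbb C)^{\hat\otimes k}$. Let $\Omega[g]$ be the closed span of the forms $g_0\,dg_1\cdots dg_k$ with $g_0\cdots g_k=g$. Then
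$$\Omega[g]\,\Omega[h]\subset\Omega[gh],\qquad d\,\Omega[g]\subset\Omega[g].$$
Put $\Omega_{ab}=\Omega/\overline{[\Omega,\Omega]}$, and let $\Omega^e_{ab}$ be the closure of the image of $\Omega[e]$. This defines an exact sequence of complexes
$$0\to\Omega^e_{ab}\xrightarrow{\iota}\Omega_{ab}\xrightarrow{q}\Omega^{del}_{ab}\to0 .$$
Their homology groups (kernel modulo image) are $H^e_k$, $H_k$ and $H^{del}_k$. A subscript $[n]$ denotes the product over all $k\equiv n \bmod 2$.

**Theorem.** *Let $\mathrm{Ch}$ be Karoubi's Chern character.*

**(a)** *There are homomorphisms $\mathrm{Ch}^{del}$ and $\mathrm{Ch}^e$ making the following diagram commute for all $n$:*
$$\begin{array}{ccccccc}
K_{n+1}(J)&\to&K_{n+1}(D)&\to&K_{n+1}(Q)&\xrightarrow{\partial}&K_n(J)\\
\downarrow{\scriptstyle\mathrm{Ch}}&&\downarrow{\scriptstyle\mathrm{Ch}^{del}}&&\downarrow{\scriptstyle\mathrm{Ch}^{e}}&&\downarrow{\scriptstyle\mathrm{Ch}}\\
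H_{[n+1]}&\xrightarrow{q}&H^{del}_{[n+1]}&\xrightarrow{\delta}&H^e_{[n]}&\xrightarrow{\iota}&H_{[n]}.
\end{array}$$

**(b)** *They do not depend on the choices made in their construction, and they are natural for equivariant continuous maps.*

**(c)** *If $X$ is a closed manifold, they are the maps of [PSZ, §6.3], up to normalization in each degree by a sign and a power of $2\pi\sqrt{-1}$.*

### Earlier proofs, and what is new

For closed manifolds, (a) is the main theorem of Piazza, Schick and Zenobi [PSZ]. I know of three earlier approaches for arbitrary groups.

- [PSZ] first replaces $D$ by a mapping cone of pseudodifferential algebras, using a theorem of Zenobi [Z] based on Paschke and Poincaré duality. It then uses holomorphically closed Mishchenko–Fomenko calculi, Lott's connection, Connes' device for removing curvature, a delocalized trace on operators of order zero, relative transgression formulas, and excision in de Rham homology.
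- Deeley and Goffeng [DG] had obtained such a diagram for a Baum–Douglas model of the sequence. They identify that model with the analytic one by higher Atiyah–Patodi–Singer theory.
- Chen, Wang, Xie and Yu [CWXY] construct a delocalized character in cyclic homology from localization algebras and convergence estimates. They treat hyperbolic groups and note that the method extends to locally $m$-convex $\mathcal A$ for any group.

A further approach [WXY, §7] requires a hypothesis on the Baum–Connes map.

What is new here is the proof. Part (a) is proved in §§2–3, with no pseudodifferential operators, index theorem, duality theorem, summability argument or connection. The only traces are traces of finite matrices. The algebra $\mathcal A$ need not be $m$-convex, and $X$ need not be a manifold or finite-dimensional.

Part (b) is proved in §4. Sections 2–4 use nothing from [PSZ] or [Z]. Those papers enter only in §5, where their maps are identified with ours. I do not revisit their later results on extending cocycles and on positive scalar curvature.

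The construction has classical sources. Suspending by a Euclidean space into which $X$ is mapped is the idea behind Spanier–Whitehead duality and the embedding proof of the index theorem; compare [Kas] and [C, II.5]. The algebra $I$ below is a Raeburn–Taylor algebra [RT]. That local operators have no delocalized trace is Lott's principle [L].

### Conventions

Write $S^nB=C_0(\mathbb R^n,B)$ and $K_n(B)=K_0(S^nB)$, and identify $K_n$ with $K_{n+2}$ by Bott periodicity. The mapping cone of $\phi:B'\to B$ is
$$\operatorname{Cone}(B',B)=\{(b,f)\in B'\oplus C_0((0,1],B): f(1)=\phi(b)\}.$$
Its K-theory vanishes if $\phi$ is a *K-equivalence*, that is, an isomorphism on K-theory. Identifying the last coordinate of $\mathbb R^{m+1}$ with $(0,1)$ gives $S^{m+1}B\subset\operatorname{Cone}(B',S^mB)$. The boundary map $\partial$ is
$$K_{m+1}(Q)\to K_0\operatorname{Cone}(S^mD,S^mQ)\xleftarrow{\ \cong\ }K_m(J).$$

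## 2. An algebra of local operators

### Frames

Choose $r>0$ with $\operatorname{dist}(x,gx)>3r$ for all $x\in\tilde X$ and $g\ne e$. We regard functions on $X$ as invariant functions on $\tilde X$.

A *frame* consists of a fundamental domain $F$, partitioned into finitely many nonempty Borel sets $F_i$, and a continuous map $\kappa:X\to\mathbb R^m$. Writing
$$V_i=\kappa(\bar F_i)+[-1,1]^m,$$
we require
$$V_i\cap V_j\neq\emptyset\quad\Longrightarrow\quad \operatorname{diam}(F_i\cup g_{ij}F_j)\le r\ \text{ for some }g_{ij}\in\Gamma. \tag{1}$$
By the choice of $r$ and the triangle inequality, $g_{ij}$ is unique, $g_{ii}=e$, and
$$g_{ij}g_{jk}=g_{ik}\qquad\text{if }V_i\cap V_j\cap V_k\ne\emptyset. \tag{2}$$

Frames exist with $m$ of either parity. Put $\varepsilon=r/6$ and choose pieces $F_i$ of diameter at most $\varepsilon$. Take an $\varepsilon$-net $x_1,\dots,x_m$ in $X$, repetitions allowed, and set
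$$\kappa=\varepsilon^{-1}\big(\operatorname{dist}(\cdot,x_1),\dots,\operatorname{dist}(\cdot,x_m)\big).$$
If $V_i$ meets $V_j$, then $|\kappa(x)-\kappa(x')|_\infty\le2$ for some $x\in\bar F_i$ and $x'\in\bar F_j$. In $X$, a net point within $\varepsilon$ of $x$ is then within $3\varepsilon$ of $x'$. So $\operatorname{dist}(x,gx')\le4\varepsilon$ for some $g$, which gives (1).

Fix a frame with $m\equiv n\bmod 2$. Put $\mathcal H=\chi_F\tilde{\mathcal H}$, $\chi_i=\chi_{F_i}$ and $\mathcal H_i=\chi_i\mathcal H$. The decomposition $\tilde{\mathcal H}\cong\mathcal H\otimes\ell^2\Gamma$ identifies the invariant finite-propagation operators with $\mathbb B(\mathcal H)\otimes\mathbb C\Gamma$, by
$$T=\sum_g T_g\otimes g,\qquad T_g=\chi_FTU_g\chi_F .$$
It identifies $J$ with $\mathbb K(\mathcal H)\otimes C^*_r\Gamma$.

If $T\in D$ has finite propagation, then
$$\chi_iT_g\chi_j\ \text{ is compact unless }V_i\cap V_j\ne\emptyset\text{ and }g=g_{ij}. \tag{3}$$
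Indeed, this operator equals $\chi_{F_i}T\chi_{gF_j}U_g$, which is compact unless $\bar F_i$ meets $g\bar F_j$. In that case $V_i$ meets $V_j$, and (1) forces $g=g_{ij}$.

### The shear

The algebra $C(X)$ is central in $Q$. For any unital C\*-algebra $B$ with a central unital homomorphism $C(X)\to B$, let $B^\kappa\subset S^mB$ be the closed span of the functions
$$y\mapsto\varphi(y-\kappa)\,b,\qquad \varphi\in C_0((-1,1)^m),\ b\in B.$$
Here $\varphi(y-\kappa)\in C(X)$ is the function $x\mapsto\varphi(y-\kappa(x))$.

**Lemma 1.** *The inclusion $B^\kappa\subset S^mB$ is a K-equivalence.*

*Proof.* By centrality, $\varphi\otimes b\mapsto\varphi(\cdot-\kappa)b$, for $\varphi\in C_0(\mathbb R^m)$, defines an endomorphism of $S^mB$. It is an automorphism, since the same formula with $-\kappa$ inverts it. It carries $C_0((-1,1)^m,B)$ onto $B^\kappa$. The inclusion $C_0((-1,1)^m,B)\subset S^mB$ is a homotopy equivalence. ∎

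Call $T\in S^mD$ *local* if each block $\chi_iT(y)\chi_j$ vanishes for $y\notin V_i\cap V_j$ and otherwise has the form $t_{ij}(y)\otimes g_{ij}$. By (2), the local elements form a C\*-algebra. Put
$$L=\{T\in S^mD:\ T\text{ is local and its image in }S^mQ\text{ lies in }Q^\kappa\}.$$
The ideal $I=L\cap S^mJ$ is explicit. As a vector space,
$$I=\bigoplus_{i,j}C_0\big(\operatorname{int}(V_i\cap V_j),\,\mathbb K(\mathcal H_j,\mathcal H_i)\big)\otimes g_{ij}. \tag{4}$$

**Lemma 2.** *$L/I=Q^\kappa$.*

*Proof.* Let $T\in D$ have finite propagation. By (3), $T$ is congruent modulo $J$ to
$$T'=\sum_{V_i\cap V_j\neq\emptyset}\chi_iT_{g_{ij}}\chi_j\otimes g_{ij}.$$
For $\varphi\in C_0((-1,1)^m)$, the operator $\varphi(y-\kappa)$ preserves $\mathcal H_i$ and vanishes on it unless $y\in V_i$. So
$$y\mapsto\varphi(y-\kappa)\,T'\,\varphi(y-\kappa) \tag{5}$$
is local. Its image in $S^mQ$ is $\varphi^2(\cdot-\kappa)T$. These images span a dense subspace of $Q^\kappa$, and the image of $L$ is closed. ∎

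### Reduction to a mapping cone

The following diagram of C\*-algebras commutes. Every arrow is an evident inclusion or projection.
$$\begin{array}{ccccccc}
S^{m+1}J&\to&S^{m+1}D&\to&S^{m+1}Q&\to&\operatorname{Cone}(S^mD,S^mQ)\\
\|&&\downarrow&&\downarrow&&\|\\
S^{m+1}J&\to&\operatorname{Cone}(L,S^mD)&\to&\operatorname{Cone}(L,S^mQ)&\to&\operatorname{Cone}(S^mD,S^mQ)\\
\|&&\uparrow&&\uparrow&&\uparrow\\
S^{m+1}J&\to&\operatorname{Cone}(I,S^mJ)&\to&I&\to&S^mJ
\end{array}\tag{6}$$
The upward arrows are inclusions of ideals. By Lemma 2, the first two have quotient $\operatorname{Cone}(Q^\kappa,S^mQ)$, whose K-theory vanishes by Lemma 1. The third has contractible quotient. So all three are K-equivalences. Inverting them gives a commutative diagram
$$\begin{array}{ccccccc}
K_{m+1}(J)&\to&K_{m+1}(D)&\to&K_{m+1}(Q)&\xrightarrow{\partial}&K_m(J)\\
\|&&\downarrow{\scriptstyle\lambda}&&\downarrow{\scriptstyle\nu}&&\|\\
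K_{m+1}(J)&\to&K_0\operatorname{Cone}(I,S^mJ)&\to&K_0(I)&\to&K_m(J).
\end{array}\tag{7}$$
Its bottom row involves only families of elements of $J$.

## 3. Chern–Weil theory and the proof of (a)

We use three classical facts.

**(F1)** If $\mathcal B$ is a dense subalgebra of a C\*-algebra $B$, and the matrix algebras over its unitization are closed under holomorphic functional calculus, then $K_0(\mathcal B)\cong K_0(B)$ [C, III, Appendix C].

**(F2)** Let $\mathcal B$ be a Fréchet algebra that is continuously included, dense and holomorphically closed in a unital C\*-algebra. Then the same holds for $M_N(\mathcal B)$, and inversion in $M_N(\mathcal B)$ is continuous, hence smooth [Sw, Wa].

**(F3)** Let $(R,\mathbf d)$ be a DGA. A *closed trace* is a homogeneous linear map $\tau$ from $R$ to a complex $(V,d)$ that kills graded commutators and satisfies $\tau\mathbf d=\pm d\tau$. For an idempotent matrix $p$ over the unitization of $R^0$, with scalar part $p_0$, put
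$$\operatorname{ch}(p)=\operatorname{tr}\big(p\exp(c\,(\mathbf dp)^2)-p_0\big),\qquad c=\sqrt{-1}/2\pi .$$
Then $\mathbf d\operatorname{ch}(p)$ is in each degree a sum of graded commutators, and $[p]-[p_0]\mapsto[\tau\operatorname{ch}(p)]$ is a homomorphism $\tau_*:K_0(R^0)\to\prod_kH_k(V)$. The character is multiplicative for tensor products [Kar, Ch. I].

For $Z=\mathbb R^k$ or $Z=Y:=\mathbb R^m\times(0,1]$, let $\Lambda_c(Z;\Omega)$ be the DGA of compactly supported smooth $\Omega$-valued forms. We use the graded sign rule, write forms on $Z$ to the left, and denote the total differential by $\mathbf d$. Let $\mathcal F$ be the algebra of finite-rank operators on $\mathcal H$, and take the algebraic tensor product
$$R(Z)=\mathcal F\otimes\Lambda_c(Z;\Omega).$$
Every element of $R(Z)$ is a finite matrix. The matrix trace $\operatorname{Tr}:R(Z)\to\Lambda_c(Z;\Omega_{ab})$ kills graded commutators and commutes with $\mathbf d$.

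Write $\eta|_1$ for the pullback of $\eta\in R(Y)$ to $\mathbb R^m\times\{1\}$. Stokes' theorem reads
$$d\int_Y\operatorname{Tr}\eta=\int_{\mathbb R^m}\operatorname{Tr}\eta|_1-(-1)^m\int_Y\operatorname{Tr}\mathbf d\eta . \tag{8}$$

Call a form in $R(\mathbb R^m)$ *local* if the entries of its $(i,j)$ block are supported in $V_i\cap V_j$ and take values in $\Omega[g_{ij}]$. By (2), the local forms are a sub-DGA $R^e$. Since $g_{ii}=e$, **the trace of a local form takes values in $\Omega^e_{ab}$.**

Put $R^{del}=\{\eta\in R(Y):\eta|_1\in R^e\}$. We obtain three closed traces:

| C\*-algebra | DGA | closed trace | target |
|---|---|---|---|
| $S^kJ$ | $R(\mathbb R^k)$ | $\tau=\int_{\mathbb R^k}\operatorname{Tr}$ | $\Omega_{ab}$ |
| $I$ | $R^e$ | $\tau^e=\int_{\mathbb R^m}\operatorname{Tr}$ | $\Omega^e_{ab}$ |
| $\operatorname{Cone}(I,S^mJ)$ | $R^{del}$ | $\tau^{del}=q\int_Y\operatorname{Tr}$ | $\Omega^{del}_{ab}$ |

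The last one is closed because $q$ kills the boundary term in (8).

In each row, the degree-zero part of the DGA is the intersection of the C\*-algebra with $\mathcal F\otimes C_c^\infty(Z,\mathcal A)$. The latter is a directed union of algebras $C_c^\infty(Z,M_N(\mathcal A))$. By (F2), the intersection therefore has the holomorphic closure property in (F1).

It is also dense. This is clear for $S^kJ$, and for $I$ it follows from (4). An element $f$ of the cone is the sum of an element of $S^{m+1}J$ and $\psi(t)f(1)$, where $\psi\in C_c^\infty(0,1]$ and $\psi(1)=1$. This gives density in the third case.

By (F1) and (F3), the homomorphisms $\tau_*$, $\tau^e_*$ and $\tau_*^{del}$ are thus defined on $K_0$ of the three C\*-algebras.

Choose the Bott generator $\beta$ with $\int_{\mathbb R^2}\operatorname{ch}\beta=1$. By multiplicativity, each character is unchanged if we multiply a class by $\beta$ and integrate over the two new variables. In particular $\tau_*:K_k(J)\to H_{[k]}$ depends only on the parity of $k$. For $k=0,1$ it is by definition Karoubi's character $\mathrm{Ch}$.

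**Definition.** $\mathrm{Ch}^{del}=\tau^{del}_*\circ\lambda$ and $\mathrm{Ch}^e=\tau^e_*\circ\nu$.

*Proof of (a).* By (7), it suffices to check the three squares for the bottom row of (7). They commute on cycles.

1. If $p$ is an idempotent over the unitization of $R^0(\mathbb R^{m+1})$, then $\tau^{del}\operatorname{ch}(p)=q\,\tau\operatorname{ch}(p)$.
2. Let $p$ be an idempotent over the unitization of $(R^{del})^0$. Then $\int_Y\operatorname{Tr}\operatorname{ch}(p)$ lifts $\tau^{del}\operatorname{ch}(p)$ to $\Omega_{ab}$. By (8), its differential is $\tau^e\operatorname{ch}(p|_1)$. Hence $\delta[\tau^{del}\operatorname{ch}(p)]=[\tau^e\operatorname{ch}(p|_1)]$.
3. If $p$ is an idempotent over the unitization of $(R^e)^0$, then $\iota\,\tau^e\operatorname{ch}(p)=\tau\operatorname{ch}(p)$. ∎

## 4. Independence of choices and naturality

Let $G$ be the DGA $\mathcal B_b(X)\otimes\Omega[e]$, where $\mathcal B_b(X)$ denotes the bounded Borel functions. It multiplies each of our DGAs $R$ on both sides, and our traces vanish on $[G,R]$. So they extend by zero to closed traces on the semidirect sum $R\oplus G$.

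The Chern character of a projective module does not depend on the connection [Kar, Ch. I]. Applied to $R\oplus G$, this gives:

**(F4)** For $\omega\in G^1$, the characters may be computed from the curvature of $p(\mathbf d+\omega)p$ in place of that of $p\,\mathbf d\,p$.

*Proof of (b).* We consider three operations on frames.

*Translating the pieces.* Replace each $F_i$ by $\gamma_iF_i$. This conjugates the matrix description of all operators by $w=\sum_i\chi_i\otimes\gamma_i$, and replaces $g_{ij}$ by $\gamma_ig_{ij}\gamma_j^{-1}$. Conjugation by $w$ matches the two notions of local form and preserves $\operatorname{Tr}$. It changes the connection $\mathbf d$ by
$$w^{-1}dw=\sum_i\chi_i\otimes\gamma_i^{-1}d\gamma_i\in G^1 .$$
By (F4), the maps are unchanged.

*Permuting the coordinates of $\kappa$.* A permutation of the coordinates of $\mathbb R^m$ multiplies both the classes in the top row of (7) and the integrals by its sign. So the maps are unchanged.

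*Refining.* Let $f:\tilde X\to\tilde X'$ be equivariant and continuous. Let $W:\tilde{\mathcal H}\to\tilde{\mathcal H}'$ be an equivariant isometry with $\phi W=W(\phi\circ f)$ for all $\phi\in C_0(\tilde X')$. Say that a frame on $\tilde X$ *refines* one on $\tilde X'$ if:

- each $f(F_i)$ lies in some $F'_{a(i)}$;
- $f$ maps sets of diameter $\le r$ to sets of diameter $\le r'$;
- $\kappa=(\kappa'',\kappa'\circ f)$, where $\kappa''$ has an even number $2l$ of coordinates.

Then $V_i\subset\mathbb R^{2l}\times V'_{a(i)}$. Moreover $g_{ij}=g'_{a(i)a(j)}$, since both elements move $f(F_j)$ to within $r'$ of every point of $f(F_i)$. Hence $T\mapsto WTW^*$ maps diagram (6) into the $2l$-fold suspension of the corresponding diagram for $\tilde X'$. It preserves local forms and traces. By compatibility with Bott periodicity, it intertwines the maps $\mathrm{Ch}^{del}$ and $\mathrm{Ch}^e$ defined by the two frames.

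Condition (1) survives subdividing or translating pieces and adding coordinates to $\kappa$. Given two frames on $\tilde X$ of the same parity, take the nonempty sets $F_i\cap gF'_a$ and the map $(\kappa,\kappa')$, with an extra zero coordinate if needed for parity. Up to the first two operations, this frame refines both, with $f$ and $W$ the identity. This proves independence of the frame.

A general $f$ is uniformly continuous, so in the same way every frame on $\tilde X'$ has a refinement on $\tilde X$. This proves naturality for the maps $T\mapsto WTW^*$. The usual map $f_*$ is induced by two such maps,
$$\tilde{\mathcal H}\to\tilde{\mathcal H}\oplus\tilde{\mathcal H}'\leftarrow\tilde{\mathcal H}',$$
the second being a K-equivalence when $\tilde{\mathcal H}'$ is very ample. ∎

By transport of structure, naturality also holds for maps that are equivariant along an automorphism of $\Gamma$ preserving $\mathcal A$. This includes the diffeomorphism equivariance used in the applications of [PSZ].

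## 5. Comparison with the original maps

This section proves (c). It is not needed for (a) or (b).

### The maps of [PSZ]

Let $X=M$ be a closed manifold of positive dimension, and take $\tilde{\mathcal H}=L^2(\tilde M)$. Let $\Psi_c$ be the algebra of invariant classical pseudodifferential operators of order zero with $\Gamma$-compact support. Its closure $\Psi$ satisfies $J\subset\Psi\subset D$. Let $\Psi_{\mathcal A}$ be the sum of $\Psi_c$ and the smoothing operators on the Mishchenko bundle with fibre $\mathcal A$.

To define their maps on C\*-algebra K-theory, [PSZ] use that the Fréchet algebra $\Psi_{\mathcal A}$ is holomorphically closed in $\Psi$. We take this as part of their definition.

Let primes refer to the module $L^2(\tilde M)\otimes\ell^2$, and put $N=L^\infty(M)\otimes\mathbb B(\ell^2)$. Their model of the structure group is identified with the Higson–Roe group by the inclusions [Z, Theorem 3.5]
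$$K_m\operatorname{Cone}(C(M),\Psi)\to K_m\operatorname{Cone}(N,D')\xleftarrow{\ \cong\ }K_{m+1}(D'). \tag{9}$$
The same holds with $\Psi/J$ and $Q'$ in place of $\Psi$ and $D'$.

They take the Chern forms of Lott's connection and integrate over the cone and suspension variables. (Their auxiliary variable serves to produce the curvature of that connection.) In the trivialization given by $F$, the connection is $\mathbf d+\omega$ with
$$\omega=\sum_g h_g\otimes g\,d(g^{-1})\in G^1,$$
where the $h_g$ are the translates of a cutoff function, restricted to $F$.

For $\mathrm{Ch}^{del}$ they integrate the delocalized part of the kernel over the diagonal of $F$. For $\mathrm{Ch}^e$ they use the algebra $\operatorname{Cone}(C(M)+J,\Psi)$ and also take the full trace of the smoothing part at the endpoint. This gives a cycle in the mapping cone of $q$, and hence a class in $H^e$.

We extend these formulas to a setting that contains both constructions. Choose a frame in which $\kappa$ is smooth, for example a large multiple of an embedding, and the $F_i$ have boundaries of measure zero.

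### The delocalized trace

Call $T\in C_c^\infty(Z,\mathbb B(\mathcal H))\otimes\mathbb C\Gamma$ *tame* if $\chi_AT\chi_{A'}$ is a smooth trace-class family for all disjoint compact sets $A,A'\subset\tilde M$. Smooth families in $\Psi_c$ are tame.

A product of tame families is tame: insert $\chi_O+(1-\chi_O)$ between the factors, where $O$ is a compact neighbourhood of $A$ missing $A'$. Tameness is also preserved by differentiation, by multiplication by $\mathcal B_b(M)$, and by $T\mapsto T_g\otimes g=\sum_h\chi_{hF}T\chi_{hgF}$.

So we obtain a DGA $\hat R(Z)\subset\Lambda_c(Z;\mathbb B(\mathcal H)\hat\otimes\Omega)$, spanned by

- the trace-class forms $\Lambda_c(Z;\mathcal L^1(\mathcal H)\hat\otimes\Omega)$, and
- constant forms on $Z$ times $t\otimes\alpha$, where $t\otimes g$ is tame and $\alpha\in\Omega[g]$.

It is a $G$-bimodule and contains $R(Z)$. Cutting off kernels near the diagonal shows that it contains $C_c^\infty(Z,\Psi_{\mathcal A})$.

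Take orthonormal bases of the $\mathcal H_i$ lying in $C_c^\infty(\operatorname{int}F_i)$, and let $(u_a)$ be their union. Put
$$\operatorname{Tr}^{del}\eta=\sum_a q\langle u_a,\eta u_a\rangle .$$
As in (3), if $t\otimes g$ is tame, then $\chi_it\chi_j$ is trace class unless $g=g_{ij}$. Since $g_{ii}=e$, the sum converges. On pseudodifferential forms it is the diagonal integral of [PSZ]. It commutes with $\mathbf d$.

It also kills graded commutators, including those with $G$. This is clear when one factor is trace class or lies in $G$. Otherwise, consider $t\otimes\alpha$ and $s\otimes\alpha'$ with $\alpha\in\Omega[g]$ and $\alpha'\in\Omega[h]$. If $gh=e$, then $q$ kills both products. If $gh\ne e$, then for every $i,j$ one of $\chi_it\chi_j$ and $\chi_js\chi_i$ is trace class, because $g_{ij}g_{ji}=e$. Cyclicity of the operator trace then applies.

### A common extension

Define $L_\Psi$ as we defined $L$, with $\Psi$ in place of $D$. Lemma 2 and the K-equivalences in (6) hold for it, with the same proofs. Let $B$ be any of the three algebras
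$$S^mC(M)\ \supset\ C(M)^\kappa\ \subset\ L_\Psi. \tag{10}$$

The smooth elements $B\cap C_c^\infty(\mathbb R^m,\Psi_{\mathcal A})$ are dense in $B$. For the first two algebras this is clear. For $L_\Psi$, finite matrices in the basis $(u_a)$ give a dense subspace of $I$. The families (5), with $\varphi$ smooth and $T=T'\in\Psi_c$ of sufficiently small propagation, span a dense subspace modulo $I$.

Let $R_B\subset\hat R(\mathbb R^m)$ be the smallest sub-DGA and $G$-bimodule containing the smooth elements of $B$. The trace $\operatorname{Tr}^{del}$ vanishes on $R_B$. Indeed, for $S^mC(M)$ all coefficients lie in $\Omega[e]$, and for $L_\Psi$ all forms are local.

Put
$$E_B=\{(b,f)\in B\oplus C_0(Y,\Psi): f(1)-b\in S^mJ\}.$$
This algebra contains $\operatorname{Cone}(B,S^m\Psi)$. It maps onto $\operatorname{Cone}(B,S^m(\Psi/J))$ with contractible kernel $C_0(Y,J)$. In both $E_B$ and $\operatorname{Cone}(B,S^m\Psi)$, the smooth pairs with $f(1)-b$ smoothing satisfy (F1), by the argument of §3.

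On the DGA of pairs $(\sigma,\eta)\in R_B\oplus\hat R(Y)$ with $\eta|_1-\sigma$ trace class, define
$$\tau_1=\int_{\mathbb R^m}\operatorname{Tr}(\eta|_1-\sigma),\qquad \tau_2=\int_Y\operatorname{Tr}^{del}\eta .$$
By Stokes' theorem, $(\tau_1,\tau_2)$ is a closed trace into the mapping cone of $q$, with differential $(a,b)\mapsto(-da,\,db-qa)$. The homology of this cone is identified with $H^e$ by $(a,b)\mapsto d\tilde b-a$, where $\tilde b$ lifts $b$. On pairs with $\eta|_1=\sigma$, the map $\tau_2$ alone is a closed trace. We obtain
$$c_B^{del}:K_0\operatorname{Cone}(B,S^m\Psi)\to H^{del}_{[m+1]},\qquad c^e_B:K_0\operatorname{Cone}(B,S^m(\Psi/J))\cong K_0(E_B)\to H^e_{[m]}.$$

These maps are compatible with the inclusions (10). At the two ends they are as follows.

- For $B=S^mC(M)$ we have $E_B=S^m\operatorname{Cone}(C(M)+J,\Psi)$, and the formulas are those of [PSZ] in our normalization. The argument for (F4) removes $\omega$, and Bott periodicity removes pairs of suspension variables.
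- For $B=L_\Psi$, the map $c^{del}_B$ restricts to $\tau_*^{del}$ on $\operatorname{Cone}(I,S^mJ)$. The map $c^e_B$ restricts to $\tau^e_*$ on $I$, since on a pair $(\sigma,0)$ we have $\tau_2=0$ and $-\tau_1=\tau^e(\sigma)$. In both cases we represent classes by finite matrices in the basis $(u_a)$, which are smooth in both senses.

### Proof of (c)

Let $x\in K_m\operatorname{Cone}(C(M),\Psi)$ correspond to $\xi\in K_{m+1}(D')$ under (9). By Lemma 1, $x$ comes from a class
$$x_0\in K_0\operatorname{Cone}(C(M)^\kappa,S^m\Psi).$$
The image of $x_0$ in $K_0\operatorname{Cone}(L_\Psi,S^m\Psi)$ comes from a class $z\in K_0\operatorname{Cone}(I,S^mJ)$. By the two descriptions above, the delocalized character of [PSZ] takes the value $\tau_*^{del}(z)$ on $x$.

The classes $x_0$ and $\xi$ have the same image in $K_0\operatorname{Cone}(S^mN,S^mD')$. By Lemma 1 they already agree in $K_0\operatorname{Cone}(N^\kappa,S^mD')$. Since $N^\kappa\subset L'$, they agree in $K_0\operatorname{Cone}(L',S^mD')$. So $\lambda(\xi)$ is the image of $z$, and $\mathrm{Ch}^{del}(\xi)=\tau_*^{del}(z)$.

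For $\mathrm{Ch}^e$, repeat the argument with $\Psi/J$ and $Q'$ as the targets of the cones, with $z\in K_0(I)$, and with $\nu$ in place of $\lambda$. ∎

In particular, an idempotent matrix $P$ over $\Psi_{\mathcal A}$ satisfies
$$\mathrm{Ch}^{del}[P]=\big[\operatorname{Tr}^{del}\operatorname{tr}\big(P\exp(c\,(dP)^2)\big)\big].$$
When $P$ is the positive spectral projection of an invertible Dirac operator, this is the expression from which [PSZ] compute higher rho numbers in odd dimensions.
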